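\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\Ga}{\Gamma}
\newcommand{\gm}{\mathbf g}
\newcommand{\oh}{\frac12}
\newcommand{\ob}{\bar\Omega^+}
\newcommand{\oa}{\bar\Omega^-}
\newcommand{\ms}{\setminus}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\n}[1]{\lvert#1\rvert}
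\newcommand{\nn}[1]{\lVert#1\rVert}

\begin{document}
\title{Marginal wall-crossing and cancellation of sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mozgovoy and Reineke that the Manschot--Pioline--Sen and Kontsevich--Soibelman wall-crossing formulas are equivalent. It rests on one sign-reversing involution on sets of sources of an acyclic quiver, and it uses no Harder--Narasimhan filtrations. We also give elementary proofs of their geometricity and positivity theorems for abelian quiver invariants.
\end{abstract}

\maketitle

\section{Introduction}
The jump of BPS invariants at a wall of marginal stability is described implicitly by the product formula of Kontsevich and Soibelman (KS) \cite{KS}, and explicitly by the formula of Manschot, Pioline and Sen (MPS) \cite{MPS}. Mozgovoy and Reineke \cite{MR} defined the coefficients of the MPS formula for all charges, parallel or not, by means of abelian quiver representations, and proved that the two formulas are then equivalent. The purpose of this paper is to derive their theorem from an elementary cancellation.

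We begin with the two formulas. Let $\Ga$ be a lattice of rank two with a non-degenerate integral skew-symmetric form $\ang{-,-}$. Let $\Ga_+$ be the monoid generated by two independent vectors, and put $\Ga_+^*=\Ga_+\ms\{0\}$. For $\al,\be\in\Ga_+^*$ write $\al\le\be$ if $\ang{\al,\be}\ge0$. This orders the rays $l$ that meet $\Ga_+^*$. The symbols $\curvearrowright$ and $\curvearrowleft$ denote products in decreasing and increasing order. Put $\gm=q^{\oh}-q^{-\oh}$. For two families $(\oa_\ga)$, $(\ob_\ga)$ indexed by $\Ga_+^*$, with values in the ring of motives $\cV$, the KS formula is the identity
\begin{equation}\label{ks}
\prod_l^{\curvearrowright}\exp\bigg(\frac1\gm\sum_{\ga\in l}\ob_\ga x^\ga\bigg)
=\prod_l^{\curvearrowleft}\exp\bigg(\frac1\gm\sum_{\ga\in l}\oa_\ga x^\ga\bigg)
\end{equation}
in the quantum torus, where $x^\al\circ x^\be=q^{\oh\ang{\al,\be}}x^{\al+\be}$.

For a finitely supported map $m:\Ga_+^*\to\bN$, put $\n m=\sum m(\al)$, $\nn m=\sum m(\al)\al$ and $m!=\prod m(\al)!$. The quiver $Q(m)$ has $m(\al)$ vertices of charge $\al$, and $\max(\ang{\be,\al},0)$ arrows from each vertex of charge $\al$ to each vertex of charge $\be$. A representation is abelian if it is one-dimensional at every vertex. It is semistable if every nonzero subrepresentation has total charge $\le\nn m$. Let $f_+(m)$ be the virtual motive of the stack of semistable abelian representations, see \eqref{f}. Define $g(m)$, ray by ray, by the identity
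\begin{equation}\label{g}
1+\sum_{\nn m\in l}f_+(m)\frac{z^m}{m!}
=\exp\bigg(\frac1\gm\sum_{\nn m\in l}g(m)\frac{z^m}{m!}\bigg)
\end{equation}
in commuting variables $z_\al$. The MPS formula is
\begin{equation}\label{mps}
\ob_\ga=\sum_{\nn m=\ga}\frac{g(m)}{m!}\prod_{\al}(\oa_\al)^{m(\al)},\qquad\ga\in\Ga_+^*.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{MR}}]\label{main}
Two families $\oa,\ob$ satisfy the KS formula \eqref{ks} if and only if they satisfy the MPS formula \eqref{mps}.
\end{theorem}

The original version of the MPS formula, in which parallel charges are treated by a limit, was proved by Sen \cite{Sen} through a study of the coefficients as piecewise analytic functions of the charges. The proof of Theorem \ref{main} in \cite{MR} follows the method of \cite{Rei03}. It uses the existence and uniqueness of Harder--Narasimhan (HN) filtrations to stratify the representation spaces, and deduces a product formula for every stability function. This formula is applied to an infinite quiver in two chambers, in one of which the semistable representations are classified. Later simplifications of the combinatorics of wall-crossing, such as \cite{Moz}, take the HN product formula as their starting point.

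Our proof needs no filtration, no product formula for semistable representations and no second chamber. We \emph{invert} the right side of \eqref{ks}. Multiplication by the inverse is inclusion--exclusion over the sources of a quiver, and the relevant terms cancel in pairs when one suitable source is added or removed (Lemma \ref{toggle}). Any suitable source will do, so nothing has to be shown to be canonical. The proof quotes no outside result.

The ingredients have precedents. Inclusion--exclusion over sources, and over source components, is the classical way to count directed graphs \cite{Rob,Ges}. Our rule \eqref{prod} is a coloured form of the arrow product of \cite{PD}, and a related inversion in the Hall algebra is \cite[Lemma 3.4]{Rei06}. Lemma \ref{split} is a form of the uniqueness of factorization by the sign of a linear function, as used by Kontsevich and Soibelman for scattering diagrams; see \cite[Section 3]{Bri}. Closed sets of maximal weight are familiar from \cite{Pic} and from HN theory, and abelian representations are counted by their supports in \cite[Section 7]{MR}. Our contribution is the cancellation in Lemma \ref{toggle} and its use in place of the HN recursion.

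The other theorems announced in the introduction of \cite{MR} are not needed for Theorem \ref{main}, but they also have short proofs. They concern the analogues $f_Z,g_Z$ of $f_+,g$ for an arbitrary quiver $Q$ with a stability function $Z$. The definitions are recalled in Sections \ref{sec:general} and \ref{sec:geom}.

\begin{theorem}[{\cite[Theorem 1.2]{MR}}]\label{general}
In the quantum torus of $Q$, the series
\[\prod_l^{\curvearrowright}\bigg(1+\sum_{Z(\al)\in l}f_Z(\al)\frac{x^\al}{\al!}\bigg)\]
does not depend on $Z$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{MR}}]\label{geom}
Suppose that the skew-symmetric form vanishes on the set of all $\be$ with $Z(\be)\in l$ and $f_Z(\be)\ne0$. If $Z(\al)\in l$ and $Z'$ is any generic deformation of $Z$ on $Q(\al)$, then
\[g_Z(\al)=[M_{Z'}(Q(\al))]_\vir\in\bN[q^{\pm\oh}].\]
\end{theorem}

In \cite{MR} positivity comes from the Bia{\l}ynicki-Birula decomposition and the purity of cohomology. Here it comes from deleting an arrow.

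Section \ref{sec:prelim} fixes the notation, Section \ref{sec:cancel} contains the cancellation, and Section \ref{sec:mps} completes the proof of Theorem \ref{main}. Sections \ref{sec:general} and \ref{sec:geom} are supplements, which prove Theorems \ref{general} and \ref{geom}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Motives}
Let $q$ be the class of the affine line and $\cV=K_0(\mathrm{Var}_\bC)\otimes_{\bZ[q]}\bQ(q^\oh)$. The virtual motive of a smooth variety $X$ of pure dimension $d$ is $[X]_\vir=q^{-d/2}[X]$. Thus $[\bC^*]_\vir=\gm$.

\subsection{Abelian representations}
Let $Q$ be a finite quiver with vertex set $I$ and arrow set $Q_1$. For $J,K\subset I$, let $r(J,K)$ be the number of arrows from $J$ to $K$, and let $Q|_K$ be the full subquiver on $K$.

An abelian representation is a point of $\bC^{Q_1}$. Its support is the set $G\subset Q_1$ of nonzero coordinates, which we view as a quiver on $I$. Its subrepresentations correspond to the \emph{closed} sets of $G$, that is, the sets $K\subset I$ which no arrow of $G$ leaves. Unions and intersections of closed sets are closed.

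Given $\te:I\to\bR$, put $\te(K)=\sum_{i\in K}\te(i)$. A \emph{positive set} of $G$ is a closed set $K$ with $\te(K)>0$. We call $G$ \emph{good} if it has no positive set. The abelian representations with good support have motive
\[p_\te(Q)=\sum_{G\text{ good}}(q-1)^{\n G}.\]
For the empty quiver this is $1$. If $\te(I)>0$ it is $0$, as $I$ is closed. If $\te(I)=0$, the representations with good support are called $\te$-semistable, and their quotient stack by $(\bC^*)^I$ has virtual motive
\begin{equation}\label{f}
q^{-\oh\n{Q_1}}\,\gm^{-\n I}\,p_\te(Q).
\end{equation}

\subsection{Quantum tori}
The quantum torus $\bT$ of a free commutative monoid with an integral skew-symmetric form consists of the formal series $\sum a_\ga x^\ga$ with $a_\ga\in\cV$, multiplied as in the introduction. A series with constant term $1$ is inverted by the geometric series. For an additive real function $\te$ on the monoid, let $\bT_{>0}$, $\bT_0$, $\bT_{<0}$ and $\bT_{\le0}$ consist of the series supported where $\te$ has the indicated sign. Each of these sets is closed under multiplication. We write $P_0$ for the component of $P\in\bT$ in $\bT_0$.

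\begin{lemma}\label{split}
Let $A=B_+\circ B\circ B_-$, where $B_+\in1+\bT_{>0}$, $B_-\in1+\bT_{<0}$, and $B\in\bT_0$ has constant term $1$. If $P\in\bT_{\le0}$ and $P\circ A^{-1}\in1+\bT_{>0}$, then $B=P_0$.
\end{lemma}
\begin{proof}
The series $P\circ A^{-1}\circ B_+=P\circ(B\circ B_-)^{-1}$ lies both in $1+\bT_{>0}$ and in $\bT_{\le0}$, so it equals $1$. Hence $P=B\circ B_-\in B+\bT_{<0}$.
\end{proof}

\section{Cancellation of sources}\label{sec:cancel}
A source of a quiver is a vertex at which no arrow ends.

\begin{lemma}\label{toggle}
Let $G$ be a finite acyclic quiver on $I\ne\varnothing$, and suppose that $\te(I)\le0$. Then $\sum_J(-1)^{\n J}=0$, where $J$ runs over the sets of sources that meet every positive set of $G$.
\end{lemma}
\begin{proof}
Choose a closed set $K$ with $\te(K)$ maximal. As $\te(I)\le\te(\varnothing)$, we may take $K\ne I$. If $L$ is a positive set then so is $L\cap K$, because
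\[\te(L\cap K)=\te(L)+\te(K)-\te(L\cup K)\ge\te(L).\]
So whether $J$ meets every positive set depends only on $J\cap K$. The acyclic quiver $G|_{I\ms K}$ has a source $s$, and $s$ is a source of $G$ since $K$ is closed. Adding $s$ to $J$, or removing it, is a sign-reversing involution.
\end{proof}

\begin{corollary}\label{vanish}
If $Q$ is a finite acyclic quiver on $I\ne\varnothing$ and $\te(I)\le0$, then
\begin{equation}\label{alt}
\sum_{J\subset I}(-1)^{\n J}\,q^{r(J,I\ms J)}\,p_\te(Q|_{I\ms J})=0.
\end{equation}
\end{corollary}
\begin{proof}
The product $q^{r(J,I\ms J)}p_\te(Q|_{I\ms J})$ is the sum of $(q-1)^{\n G}$ over all $G\subset Q_1$ such that $J$ consists of sources of $G$ and $G|_{I\ms J}$ is good. If $J$ consists of sources, the closed sets of $G|_{I\ms J}$ are the closed sets of $G$ that miss $J$. So the second condition says that $J$ meets every positive set of $G$. Now apply the lemma to each $G$.
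\end{proof}

\section{MPS wall-crossing formula}\label{sec:mps}

\begin{proof}[Proof of Theorem \ref{main}]
Let $e(m)$ be the number of arrows of $Q(m)$, and put
\[y_m=\frac{q^{-\oh e(m)}}{\gm^{\n m}\,m!}\prod_\al(\oa_\al)^{m(\al)}\,x^{\nn m},\qquad y_0=1.\]
Let $A$ be the right side of \eqref{ks}. Its inverse is the product of the series $\exp(-\oa_\al x^\al/\gm)$ in weakly decreasing order of $\al$. If $\al_1\ge\dots\ge\al_n$ are the charges of the vertices of $Q(m)$, then $\sum_{i<j}\ang{\al_i,\al_j}=-e(m)$. Expanding the product therefore gives
\[A^{-1}=\sum_m(-1)^{\n m}y_m.\]

Next let $m=m'+m''$. There are $m!/(m'!\,m''!)$ ways to split the vertices of $Q(m)$ into sets $K$ and $J$ with charge multiplicities $m'$ and $m''$. For each of them
\[e(m)-e(m')-e(m'')=r(J,K)+r(K,J),\qquad
\ang{\nn{m'},\nn{m''}}=r(J,K)-r(K,J).\]
Hence, with the sum taken over these splittings,
\begin{equation}\label{prod}
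y_{m'}\circ y_{m''}=\sum_{(K,J)}q^{r(J,K)}\,y_m.
\end{equation}

Fix a ray $l=\bR_{>0}\delta$ and put $\te=\ang{\delta,-}$. This function is positive on the rays greater than $l$ and negative on the smaller ones. Give each vertex of charge $\al$ the weight $\te(\al)$, and put
\[P=\sum_mp_\te(Q(m))\,y_m\in\bT_{\le0}.\]
By \eqref{prod} we have $P\circ A^{-1}=\sum_mc_my_m$, where $c_m$ is the left side of \eqref{alt} for $Q(m)$. This quiver is acyclic, since charges decrease strictly along its arrows. So Corollary \ref{vanish} gives
\[P\circ A^{-1}\in1+\bT_{>0}.\]

Assume \eqref{ks}. Its left side expresses $A$ as $B_+\circ B\circ B_-$, where $B$ is the factor of the ray $l$ and $B_+,B_-$ collect the greater and the smaller rays. Lemma \ref{split} gives $B=P_0$. For $\nn m\in l$, semistability on $Q(m)$ is the same as $\te$-semistability. So by \eqref{f} the equality $B=P_0$ reads
\[\exp\bigg(\frac1\gm\sum_{\ga\in l}\ob_\ga x^\ga\bigg)
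=1+\sum_{\nn m\in l}\frac{f_+(m)}{m!}\prod_\al(\oa_\al)^{m(\al)}\,x^{\nn m}.\]
On a ray the product $\circ$ is the ordinary one, and the right side is \eqref{g} evaluated at $z_\al=\oa_\al x^\al$. Taking logarithms gives \eqref{mps}.

For the converse, note that the coefficient of $x^\ga$ on the left of \eqref{ks} is $\ob_\ga/\gm$ plus a polynomial in the $\ob_\be$ with $\ga-\be\in\Ga_+^*$. So for any $\oa$ the equation \eqref{ks} has a solution $\ob$. We have just shown that this solution is the family given by \eqref{mps}.
\end{proof}

\begin{example}
Let $m$ consist of the two generators $\al,\be$ of $\Ga_+$, with $\ang{\al,\be}=k>0$, and take $\delta=\al+\be$. There are $k$ arrows from $\be$ to $\al$, and the good supports are the nonempty ones. Identity \eqref{alt} reads $(q^k-1)-q^k-0+1=0$. We get $g(m)=(q^{k/2}-q^{-k/2})/\gm$, in agreement with the coefficient of $x^{\al+\be}$ in \eqref{ks}.
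\end{example}

\section{Abelian wall-crossing for arbitrary quivers}\label{sec:general}
Let $Q$ be a quiver, possibly infinite, with finitely many arrows between any two vertices. Its quantum torus is that of the monoid of finitely supported dimension vectors, with $\ang{i,j}=r(j,i)-r(i,j)$ for vertices $i,j$. The quiver $Q(\al)$ has $\al_i$ copies of each vertex $i$, and $r(i,j)$ arrows from each copy of $i$ to each copy of $j$.

A stability function $Z$ assigns to each vertex a point of $\bH_+=\{z\in\bC^*\mid0<\arg z\le\pi\}$. It is extended additively and is inherited by $Q(\al)$. Rays $l\subset\bH_+$ are ordered by argument. Given $l=\bR_{>0}z$, put $\te=\operatorname{Im}(Z/z)$. Then $\te(\be)$ has the sign of $\arg Z(\be)-\arg z$. For $Z(\al)\in l$, an abelian representation of $Q(\al)$ is $Z$-semistable if it is $\te$-semistable, and $f_Z(\al)$ is the motive \eqref{f} for $Q(\al)$.

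Every series with constant term $1$ has a unique \emph{ray factorization} $\prod_l^{\curvearrowright}B_l$ with $B_l=1+\sum_{Z(\al)\in l}b_\al x^\al$. Indeed, the coefficient of $x^\al$ in the product is $b_\al$ plus a polynomial in the $b_\be$ with $\n\be<\n\al$.

\begin{proof}[Proof of Theorem \ref{general}]
We repeat the previous argument with strongly connected components in place of vertices. Put $y_\al=q^{-\oh\n{Q(\al)_1}}\gm^{-\n\al}x^\al/\al!$. The rule \eqref{prod} holds with the same proof. Let $\kappa(G)$ be the number of strongly connected components of $G$, and put
\[N=\sum_\al\sum_G(-1)^{\kappa(G)}(q-1)^{\n G}\,y_\al,\]
where $G\subset Q(\al)_1$ runs over the supports with no arrow between distinct components. This series has constant term $1$ and does not depend on $Z$.

Fix $l$ and put $P=\sum_\al p_\te(Q(\al))y_\al\in\bT_{\le0}$. By \eqref{prod}, the coefficient of $y_\al$ in $P\circ N$ is
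\[\sum_{G\subset Q(\al)_1}(q-1)^{\n G}\sum_J(-1)^{\kappa(G|_J)}.\]
Here $J$ is a union of components of $G$, each of which receives no arrow from any other component, and $J$ meets every positive set of $G$. Closed sets are unions of components. So the inner sum is the sum of Lemma \ref{toggle} for the acyclic quiver whose vertices are the components of $G$. It follows that $P\circ N\in1+\bT_{>0}$. By Lemma \ref{split}, the factor of $l$ in the ray factorization of $N^{-1}$ is $P_0=1+\sum_{Z(\al)\in l}f_Z(\al)x^\al/\al!$. Thus the product in the theorem equals $N^{-1}$.
\end{proof}

\section{Positivity and geometricity of abelian invariants}\label{sec:geom}

\subsection{Deleting an arrow}
Let $Q$ be a finite quiver on $I\ne\varnothing$. Call $\te:I\to\bR$ \emph{generic} if $\te(K)=0$ exactly for $K=\varnothing$ and $K=I$. The recursion in the next proof has the shape of a primitive wall-crossing formula. Deletion and contraction are applied to toric Nakajima quiver varieties in \cite{AMR}.

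\begin{proposition}\label{pos}
If $\te$ is generic, then $p_\te(Q)\in(q-1)^{\n I-1}\bN[q]$.
\end{proposition}
\begin{proof}
We use induction on the number of arrows. If there are none, then $p_\te(Q)$ is $1$ for $\n I=1$ and $0$ otherwise. Now choose an arrow $a:i\to j$. We claim that
\begin{equation}\label{delete}
p_\te(Q)=q\,p_\te(Q\ms a)+(q-1)\sum_Kq^{r(I\ms K,K)}\,p_{\te_K}(Q|_K)\,p_{\te_K}(Q|_{I\ms K}).
\end{equation}
Here $K$ runs over the sets with $i\in K$, $j\notin K$ and $\te(K)>0$, and $\te_K$ is obtained from $\te$ by subtracting $\te(K)$ at $i$ and adding it at $j$. The weight $\te_K$ is generic on $K$: its sum is $0$, and if $K$ is split into two nonempty parts, it agrees with $\te$ on the part that misses $i$. Likewise it is generic on $I\ms K$. So \eqref{delete} implies the proposition.

The first term of \eqref{delete} accounts for the supports $G$ such that $G\ms a$ is good; all of these are good. Let $G$ be good and $G\ms a$ not good, so that $a\in G$. Choose a closed set $K$ of $G\ms a$ with $\te(K)$ maximal. Then $\te(K)>0$, so $a$ leaves $K$. The set $K$ is unique. Indeed, if $K'$ is another maximizer, then so are $K\cap K'$ and $K\cup K'$. Their difference has weight $0$ and misses $i$, so it is empty.

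It remains to prove the following, for $K$ as in \eqref{delete} and for $G$ in which $a$ is the only arrow leaving $K$. The support $G$ is good with maximizer $K$ if and only if $G|_K$ and $G|_{I\ms K}$ are good for $\te_K$. Below, $L$ is a closed set of $G\ms a$.

Assume the first condition, and let $L\subset K$ or $L\supset K$. Then $a$ does not enter $L$ from outside. If $a$ leaves $L$, then $\te_K(L)=\te(L)-\te(K)\le0$. Otherwise $L$ is closed in $G$, and $\te_K(L)=\te(L)\le0$. As $\te_K(K)=0$, this proves that both restrictions are good.

Conversely, if both restrictions are good, then $\te_K(L)=\te_K(L\cap K)+\te_K(L\ms K)\le0$ for every $L$. Hence $\te(L)\le\te(K)$, and $\te(L)\le0$ unless $a$ leaves $L$. This is the first condition.
\end{proof}

\subsection{Deforming the stability}
Let $Q$, $Z$, $l$ and $\al$ be as in Theorem \ref{geom}. The invariants $g_Z$ are defined, in commuting variables, by
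\begin{equation}\label{gZ}
1+\sum_{Z(\be)\in l}f_Z(\be)\frac{x^\be}{\be!}
=\exp\bigg(\frac1\gm\sum_{Z(\be)\in l}g_Z(\be)\frac{x^\be}{\be!}\bigg).
\end{equation}
Let $I$ be the vertex set of $Q(\al)$. Following \cite[Lemma 6.1]{MR}, we call a stability function $Z'$ on $Q(\al)$ a \emph{generic deformation} of $Z$ if, for all distinct nonempty $K,L\subset I$,
\begin{enumerate}
\item[(a)] $\arg Z'(K)\ne\arg Z'(L)$;
\item[(b)] $\arg Z(K)<\arg Z(L)$ implies $\arg Z'(K)<\arg Z'(L)$.
\end{enumerate}
Such $Z'$ exist, since (b) holds near $Z$ and (a) fails only on finitely many real hypersurfaces. By (a), every $Z'$-semistable abelian representation is stable. Let $M_{Z'}(Q(\al))$ be the quotient of the set of these representations by $(\bC^*)^I/\bC^*$.

The first part of the following proof is the comparison of $Z$ and $Z'$ from \cite[Section 6]{MR}, shortened by the use of square-zero variables as in \cite{GPS}.

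\begin{proof}[Proof of Theorem \ref{geom}]
Work in the quantum torus of $Q(\al)$ modulo the squares of the variables. It has a basis of monomials $x_K$, $K\subset I$. Let $f(K)$ and $f'(K)$ be the motives \eqref{f} of $Q(\al)|_K$ for $Z$ and $Z'$. By (a), the product of Theorem \ref{general} for $Z'$ has one factor $1+f'(K)x_K$ for each $K\ne\varnothing$. By (b), grouping these factors according to the ray of $Z(K)$ gives a ray factorization for $Z$. Theorem \ref{general} and the uniqueness of ray factorizations give the first equality in
\[1+\sum_{Z(K)\in l}f(K)x_K=\prod_{Z(K)\in l}\big(1+f'(K)x_K\big)
=\exp\bigg(\sum_{Z(K)\in l}f'(K)x_K\bigg).\]
For the second, note that $Z'$-semistability implies $Z$-semistability by (b), so $f'(K)\ne0$ implies $f(K)\ne0$. By the assumption on $l$, the monomials that occur multiply without twist, and $x_K^2=0$.

Now substitute for each $x_i$ in \eqref{gZ} the sum of the variables of the copies of $i$. This sends $x^\be/\be!$ to the sum of the $x_K$ such that $K$ contains $\be_i$ copies of each $i$. So the left side of \eqref{gZ} becomes the left side above. Comparing the coefficients of $x_I$ in the logarithms, we obtain
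\[g_Z(\al)=\gm f'(I)=q^{-d/2}\frac{p_\te(Q(\al))}{(q-1)^{\n I-1}},\]
where $d=\n{Q(\al)_1}-\n I+1$ and $\te=\operatorname{Im}(Z'/Z'(I))$. By (a) the weight $\te$ is generic, so $g_Z(\al)\in\bN[q^{\pm\oh}]$ by Proposition \ref{pos}.

Finally, a good support is connected, since $\te$ is generic. On the open set where the arrows of a given spanning tree are nonzero, a unique element of $(\bC^*)^I/\bC^*$ makes them all equal to $1$. So the quotient map is a Zariski locally trivial torus bundle, and $M_{Z'}(Q(\al))$ is smooth of dimension $d$ or empty. The last display is therefore its virtual motive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMR}
T.~Abdelgadir, A.~Mellit and F.~Rodriguez-Villegas, \emph{The Tutte polynomial and toric Nakajima quiver varieties}, arXiv:1910.01633.

\bibitem{Bri}
T.~Bridgeland, \emph{Scattering diagrams, Hall algebras and stability conditions}, Algebr. Geom. \textbf{4} (2017), 523--561, arXiv:1603.00416.

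\bibitem{Ges}
I.~M. Gessel, \emph{Counting acyclic digraphs by sources and sinks}, Discrete Math. \textbf{160} (1996), 253--258.

\bibitem{GPS}
M.~Gross, R.~Pandharipande and B.~Siebert, \emph{The tropical vertex}, Duke Math. J. \textbf{153} (2010), 297--362.

\bibitem{KS}
M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{MPS}
J.~Manschot, B.~Pioline and A.~Sen, \emph{Wall crossing from Boltzmann black hole halos}, JHEP \textbf{07} (2011), 059, arXiv:1011.1258.

\bibitem{Moz}
S.~Mozgovoy, \emph{Operadic approach to wall-crossing}, arXiv:2101.07636.

\bibitem{MR}
S.~Mozgovoy and M.~Reineke, \emph{Abelian quiver invariants and marginal wall-crossing}, Lett. Math. Phys. \textbf{104} (2014), 495--525, arXiv:1212.0410.

\bibitem{PD}
\'E.~de Panafieu and S.~Dovgal, \emph{Symbolic method and directed graph enumeration}, arXiv:1903.09454.

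\bibitem{Pic}
J.-C. Picard, \emph{Maximal closure of a graph and applications to combinatorial problems}, Management Sci. \textbf{22} (1976), 1268--1272.

\bibitem{Rei03}
M.~Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. \textbf{152} (2003), 349--368.

\bibitem{Rei06}
M.~Reineke, \emph{Counting rational points of quiver moduli}, Int. Math. Res. Not. (2006), arXiv:math/0505389.

\bibitem{Rob}
R.~W. Robinson, \emph{Counting labeled acyclic digraphs}, in: New Directions in the Theory of Graphs, Academic Press, 1973, 239--273.

\bibitem{Sen}
A.~Sen, \emph{Equivalence of three wall crossing formulae}, Commun. Number Theory Phys. \textbf{6} (2012), 601--659, arXiv:1112.2515.

\end{thebibliography}
\end{document}
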